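# A short proof of Petersen's theorem on configuration spaces of *i*-acyclic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a locally compact Hausdorff space and $R$ a commutative ring. Suppose that $H_c^*(X;R)$ is projective and maps to zero in $H^*(X;R)$. Petersen proved that the compactly supported cohomology of every generalized configuration space of $X$ then depends only on the graded module $H^*_c(X;R)$. His proof uses twisted commutative cochain algebras, shuffle algebras, homotopy transfer and Koszul duality. We prove the theorem, with its explicit formulas and equivariance, using only the Künneth formula and inclusion–exclusion. Every compactly supported class on $X^k$ has a representing cocycle that vanishes on all diagonals, and these cocycles split the inclusion–exclusion complex. We also give a separate short proof of Petersen's formality theorem for compactly supported cochains.

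## 1. Introduction

Throughout, $R$ is an arbitrary commutative ring and spaces are locally compact Hausdorff. We write $H$ and $H_c$ for sheaf cohomology and compactly supported sheaf cohomology with coefficients in $R$. Following Arabia, $X$ is *$i$-acyclic* if the natural map $H_c(X)\to H(X)$ is zero.

Let $\Pi_n$ be the lattice of partitions of $\{1,\dots,n\}$, where $T\le T'$ means that $T$ refines $T'$. Its least element $\hat0$ is the partition into singletons, and $|T|$ is the number of blocks of $T$. For $x\in X^n$, let $\tau(x)$ be the partition in which $i$ and $j$ share a block exactly when $x_i=x_j$. Put
$$X_T=\{x\in X^n:\tau(x)\ge T\},\qquad X_T^\circ=\{x\in X^n:\tau(x)=T\}.$$
Then $X_T\cong X^{|T|}$ is closed in $X^n$. Its open subset $X_T^\circ$ corresponds to $F_{|T|}(X)$, where $F_k(X)\subset X^k$ is the space of $k$ distinct ordered points.

For an upward closed subset $U\subset\Pi_n$, the *generalized configuration space* and its complement are
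$$F(X,U)=\{x:\tau(x)\notin U\},\qquad D(X,U)=\{x:\tau(x)\in U\}.$$
We assume $\hat0\notin U$, since otherwise these spaces are just $\varnothing$ and $X^n$. Let $J\subset U$ be the set of joins of nonempty sets of minimal elements of $U$, and let $J_{<T}=\{S\in J:S<T\}$. The cohomology of a poset means that of its order complex, with $\widetilde H^{-1}(\varnothing;M)=M$.

**Theorem 1** (Petersen). *Suppose that $X$ is $i$-acyclic and that $H_c(X)$ is a projective $R$-module.*

*(a) We have $H_c(X_T)\cong H_c(X)^{\otimes|T|}$, and there are isomorphisms*
$$H^k_c(F(X,U))\;\cong\; H^k_c(X^n)\oplus\bigoplus_{T\in J}\bigoplus_j\widetilde H^{k-j-2}\big(J_{<T};H^j_c(X_T)\big),$$
$$H^k_c(D(X,U))\;\cong\;\bigoplus_{T\in J}\bigoplus_j\widetilde H^{k-j-1}\big(J_{<T};H^j_c(X_T)\big).$$
*In particular, the left sides depend only on $U$ and the graded module $H_c(X)$.*

*(b) Let $G\subset\mathbb S_n$ be a subgroup preserving $U$. If $|G|$ is invertible in $R$, the isomorphisms can be chosen $G$-equivariant.*

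*(c) For every such $G$ and every $R$, each left side has a $G$-stable filtration whose associated graded is $G$-equivariantly isomorphic to the right side.*

On the right sides, $g\in G$ acts through the maps $J_{<T}\to J_{<gT}$ and $X_T\to X_{gT}$. It therefore permutes the tensor factors $H_c(X)$ with Koszul signs. By projectivity, each summand is also the tensor product of a cohomology group of $J_{<T}$ with $H_c^j(X_T)$.

This is the theorem announced in the abstract of [P2], in the precise form of Corollaries 6.9 and 6.11 there. Petersen expresses the degree shifts by using the double and single suspensions of the order complex of $J_{<T}$. Those corollaries also assume that $X$ is paracompact, and give (b) for $R=\mathbf Q$.

### Previous work

Arabia [A] worked over a field. He treated $F_n(X)$ and the spaces of $n$-tuples with at most, or exactly, $\ell$ distinct entries. For $X=\mathbf R^d$, part (a) is the Goresky–MacPherson formula [GM] for diagonal arrangements, whose rational equivariant form is due to Sundaram and Welker [SW].

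The only proof I know for general $X$, $U$ and $R$ is Petersen's, and later accounts such as [BG] and [K] refer to his paper. That proof has four stages.

1. Construct a twisted commutative dg algebra of compactly supported cochains, and show that it determines $H_c(F(X,U))$. This is his "first main theorem", which does not assume $i$-acyclicity.
2. Pass to shuffle algebras, and construct an $A_\infty$-quasi-isomorphism from an algebra with zero product.
3. Upgrade this to a $C_\infty$ statement, using existence and uniqueness of homotopy transfer over an arbitrary ring.
4. Rectify it, using the bar–cobar construction and Koszulness of the commutative operad.

Stages 2–4 prove his "second main theorem": the cochain algebra is formal, with zero product.

### What is new

We prove Theorem 1 without a multiplicative cochain model, so none of these four constructions is needed. We keep only the elementary inclusion–exclusion resolution underlying stage 1. The general cochain model of stage 1 is neither used nor reproved here.

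The ingredients have precedents, and all are proved below.

- Over a field, Lemma 2 is a form of Arabia's *théorème de scindage* [A].
- Lemma 3 is a variant of [P1, Proposition 3.1].
- The splitting in §3.3 adapts Petersen's proof of the Goresky–MacPherson formula [P1, Example 3.7]. There the closed strata are vector spaces, and he uses cochains supported in a small ball in each open stratum.

The new observation is that Arabia's surjectivity can replace the small balls. This handles every $U$ and every $R$ at once.

Section 4, which is independent of Section 3, also reproves the second main theorem. It replaces stages 2–4 by two explicit algebra homomorphisms.

## 2. Standard facts

We use three facts from basic sheaf theory; see [B, Chapter II] or [KS, §§2.5–2.6].

**(S1) Cochains.** Let $\mathcal L$ be the Godement resolution of the constant sheaf $R$ on a space $Y$. It is canonical, so homeomorphisms of $Y$ act on it. For locally closed $Z\subset Y$, let $\mathcal L_Z$ be its restriction to $Z$, extended by zero. The stalk of $\mathcal L_Z$ at $y$ is $\mathcal L_y$ if $y\in Z$, and is $0$ otherwise. Its terms are c-soft, and the complex
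$$C(Z)=\Gamma_c(Y,\mathcal L_Z)$$
computes $H_c(Z)$. The functor $\Gamma_c$ takes bounded exact sequences of c-soft sheaves to exact sequences. In particular, if $Z'$ is closed in $Z$, extension by zero and restriction give an exact sequence
$$0\to C(Z\setminus Z')\to C(Z)\to C(Z')\to0. \tag{1}$$

**(S2) Products.** The cross product $H_c(W)\otimes H_c(X)\to H_c(W\times X)$ commutes with extension by zero from open subsets of $W$. If $\gamma=(\mathrm{id},f):W\to W\times X$ is the graph of a continuous map $f$, then
$$\gamma^*(a\times b)=a\smile f^*(\bar b),$$
where $\bar b$ is the image of $b$ in $H(X)$.

**(S3) Künneth formula.** If $H_c(X)$ is projective, the cross product in (S2) is an isomorphism for every $W$.

Textbooks often restrict $R$ in (S3), so we recall why no restriction is needed. Let $p:W\times X\to W$ be the projection. By proper base change, $Rp_!R$ is the constant complex with value $R\Gamma_c(X;R)$. By projectivity we can choose representing cocycles linearly, so $R\Gamma_c(X;R)\simeq\bigoplus_qH^q_c(X)[-q]$. The cross product then becomes the sum of the natural maps $H_c(W)\otimes M\to H_c(W;M)$ for $M=H_c^q(X)$. Such a map is bijective for free $M$, because $H_c$ commutes with direct sums. Hence it is bijective for projective $M$.

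## 3. Proof of Theorem 1

By (S3), $H_c(X_T)\cong H_c(X)^{\otimes|T|}$, and this module is projective. Write $F=F(X,U)$, $D=D(X,U)$ and $F_k=F_k(X)$.

### 3.1. Moving classes off the diagonals

**Lemma 2.** *For every $k\geq1$, extension by zero $H_c(F_k)\to H_c(X^k)$ is surjective.*

*Proof.* The case $k=1$ is trivial. For the inductive step, factor the map as
$$H_c(F_{k+1})\longrightarrow H_c(F_k\times X)\longrightarrow H_c(X^k\times X).$$
The second arrow is surjective by induction, (S2) and (S3).

The complement of $F_{k+1}$ in $F_k\times X$ is the disjoint union of $k$ closed sets, the graphs of the coordinate maps $p_i:F_k\to X$. By (S3), $H_c(F_k\times X)$ is spanned by classes $a\times b$. Such a class restricts on the $i$th graph to $a\smile p_i^*(\bar b)$, which vanishes because $\bar b=0$. So restriction to the complement is zero, and the long exact sequence of (1) shows that the first arrow is surjective. ∎

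From now on, take $Y=X^n$ in (S1). By Lemma 2, the cocycles in the subcomplex $C(X_T^\circ)\subset C(X_T)$ surject onto $H_c(X_T)$. Since $H_c(X_T)$ is projective, we can choose a degree-preserving linear map
$$s_T:H_c(X_T)\to C(X_T^\circ)\subset C(X_T)\quad\text{with}\quad ds_T(v)=0,\quad [s_T(v)]=v\in H_c(X_T). \tag{2}$$
If $T'>T$, then $X_{T'}\subset X_T\setminus X_T^\circ$. Hence (1) gives an identity of *cochains*:
$$s_T(v)\big|_{X_{T'}}=0\qquad\text{for all }T'>T. \tag{3}$$

### 3.2. Inclusion–exclusion

Consider chains $c=(T_1<\dots<T_p)$ in $J$, with $p\ge0$ elements. Put $\operatorname{top}c=T_p$, with $\operatorname{top}\varnothing=\hat0$. If $c'$ is obtained from $c$ by inserting one element, put $[c':c]=(-1)^r$, where $r$ is the number of elements of $c$ below the new one. Define
$$B^p=\bigoplus_{c\text{ with }p\text{ elements}}C(X_{\operatorname{top}c}).$$
Let $\delta:B^p\to B^{p+1}$ have as its $(c',c)$ component the restriction map multiplied by $[c':c]$. As for simplicial cochains, $\delta^2=0$.

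This is a double complex with finitely many columns $B^p$. Let $B$ be its total complex, with differential $\delta+(-1)^pd$. Let $B^+\subset B$ be the subcomplex formed by the columns $p\ge1$.

**Lemma 3.** *There are $G$-equivariant isomorphisms $H^k_c(F)\cong H^k(B)$ and $H^k_c(D)\cong H^{k+1}(B^+)$.*

*Proof.* We have $B^0=C(X^n)$ and $B^0/C(F)=C(D)$. So both claims follow if the $G$-equivariant sequence
$$0\to C(F)\to B^0\to B^1\to B^2\to\cdots$$
is exact. This sequence is obtained by applying $\Gamma_c$ to the corresponding sequence of sheaves $\mathcal L_F$ and $\bigoplus_c\mathcal L_{X_{\operatorname{top}c}}$. By (S1), we may check exactness on stalks, in each degree of $\mathcal L$.

The chains that contribute at $x\in X^n$ are those in $J_x=\{T\in J:T\le\tau(x)\}$.

If $x\in F$, then $J_x$ is empty because $U$ is upward closed. The sequence of stalks is $0\to\mathcal L_x\xrightarrow{\ =\ }\mathcal L_x\to0$.

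If $x\in D$, the sequence of stalks is the augmented simplicial cochain complex of $J_x$ with coefficients in $\mathcal L_x$. The poset $J_x$ has a largest element, the join of all minimal elements of $U$ that are $\le\tau(x)$. Its order complex is therefore a cone, and the sequence is exact. ∎

### 3.3. The splitting: proof of (a)

For $T\in J\cup\{\hat0\}$, let $K_T$ be the free $R$-module on the chains with top $T$, graded by number of elements. Give it the differential $c\mapsto\sum[c':c]\,c'$, summed over the insertions that leave the top unchanged.

Then $K_{\hat0}=R$ in degree $0$. For $T\in J$, deleting $T$ from a chain with $p$ elements leaves a $(p-2)$-simplex of $J_{<T}$, and does not affect the signs. Hence, for every module $M$,
$$H^p(K_T\otimes M)=\widetilde H^{p-2}(J_{<T};M). \tag{4}$$

Give $H_c(X_T)$ the zero differential, and define
$$\Phi:\bigoplus_{T\in J\cup\{\hat0\}}K_T\otimes H_c(X_T)\longrightarrow B,\qquad c\otimes v\longmapsto s_T(v)\ \text{ in the summand indexed by }c.$$

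This is a map of double complexes. Indeed, $d$ kills $s_T(v)$ by (2). The components of $\delta$ that raise the top kill $s_T(v)$ by (3). The remaining components of $\delta$ are signed identity maps, and they give the differential of $K_T$.

On each column, $\Phi$ is a direct sum of maps $s_T:H_c(X_T)\to C(X_T)$, which are quasi-isomorphisms by (2). There are finitely many columns, so $\Phi$ is a quasi-isomorphism. For the same reason, it restricts to a quasi-isomorphism from the sum over $T\in J$ to $B^+$. Lemma 3 and (4) now give both formulas in (a). ∎

### 3.4. Equivariance: proof of (b) and (c)

For $g\in G$, the map $g^{-1}s_{gT}\,g$ also satisfies (2). If $|G|$ is invertible, replace $s_T$ by
$$\frac1{|G|}\sum_{g\in G}g^{-1}s_{gT}\,g .$$
The new maps satisfy (2) and $g\,s_T=s_{gT}\,g$. So $\Phi$ is equivariant, which proves (b).

For (c), let $B_{\le m}\subset B$ consist of the summands with $|\operatorname{top}c|\le m$. This is a $G$-stable subcomplex. By the same column argument, $\Phi$ restricts to a quasi-isomorphism from the sum over $|T|\le m$ to $B_{\le m}$. The maps $H(B_{\le m})\to H(B)$ are therefore injective. Their images form a $G$-stable filtration whose successive quotients are, equivariantly,
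$$H(B_{\le m}/B_{\le m-1})=\bigoplus_{|T|=m}H\big(K_T\otimes C(X_T)\big).$$

Each $\mathrm{id}\otimes s_T$ induces an isomorphism
$$H\big(K_T\otimes H_c(X_T)\big)\longrightarrow H\big(K_T\otimes C(X_T)\big).$$
This isomorphism does not depend on the choice of $s_T$. Indeed, the difference of two choices takes values in the coboundaries of $C(X_T)$. By projectivity it equals $d\circ h$ for some linear map $h$, so the two choices are chain homotopic. Applying this to $s_T$ and $g^{-1}s_{gT}\,g$ shows that these isomorphisms commute with $G$. The same argument applies to $B^+$. This proves (c) and completes the proof of Theorem 1. ∎

## 4. Formality by two explicit maps

Theorem 1 no longer depends on Petersen's formality theorem [P2, Theorems 6.7 and 6.10]. That result is of independent interest, and it too has a direct proof.

A *commutative shuffle dg algebra* assigns a cochain complex $A(S)$ to each nonempty finite totally ordered set $S$. For each decomposition of such a set into disjoint nonempty subsets $S$ and $S'$, it has a product chain map $A(S)\otimes A(S')\to A(S\sqcup S')$. The products are associative and graded commutative, and all data are natural for order-preserving bijections. Ideals, quotients and cohomology are taken separately for each $S$. Algebras need not have units.

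**Proposition 4.** *Let $A$ be either a commutative dg algebra over $R=\mathbf Q$, or a commutative shuffle dg algebra over any $R$. Let $I\subset A$ be a dg ideal such that $H(I)$ is projective and $H(I)\to H(A)$ is zero. Then there are quasi-isomorphisms of algebras of the same kind*
$$I\longrightarrow P\longleftarrow H(I),$$
*where $H(I)$ has zero differential and zero product.*

We adapt the argument that the homotopy fibre of a cohomologically injective map of dg Lie algebras is homotopy abelian. See [I, Lemma 2.16] and the work of Fiorenza, Iacono and Manetti cited there. The extra ingredient is a two-dimensional shuffle algebra that replaces polynomial forms over an arbitrary ring.

*Proof.* We first choose an algebra $E$ of the relevant kind, with a homomorphism $\varepsilon:E\to R$ and a degree-zero element $t$, such that
$$E\text{ is contractible as a complex},\qquad\varepsilon(t)=1,\qquad dt\cdot dt=0.$$

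In the rational case, take $E=t\,\mathbf Q[t]\oplus\mathbf Q[t]\,dt$, and let $\varepsilon$ be evaluation at $t=1$.

In the shuffle case, take $E(S)=Rt\oplus R\,dt$ for every $S$, with $\varepsilon(t)=1$ and $\varepsilon(dt)=0$. For $x\in E(S)$ and $y\in E(S')$, put
$$x\cdot y=\begin{cases}\varepsilon(y)\,x&\text{if }\min S<\min S',\\ \varepsilon(x)\,y&\text{if }\min S'<\min S.\end{cases}$$
These products are chain maps because $\varepsilon$ is one, and $\varepsilon(x\cdot y)=\varepsilon(x)\varepsilon(y)$. An iterated product keeps the factor whose index set contains the least element, and applies $\varepsilon$ to all the others. So the product is associative. It is also graded commutative, since $\varepsilon$ vanishes in odd degree.

Let $\pi:A\to\bar A=A/I$ be the projection, and form the tensor product algebra $E\otimes\bar A$. In the shuffle case this means $S\mapsto E(S)\otimes\bar A(S)$. Define the algebra
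$$P=\{(a,\omega)\in A\times(E\otimes\bar A):\ \pi(a)=(\varepsilon\otimes\mathrm{id})(\omega)\}.$$
The homomorphism $I\to P$, $a\mapsto(a,0)$, is injective. Its cokernel is the contractible complex $E\otimes\bar A$, so it is a quasi-isomorphism.

By hypothesis, the connecting map $\partial:H^{q-1}(\bar A)\to H^q(I)$ is surjective. By projectivity, choose a linear map $\sigma$ of degree $-1$ from $H(I)$ to the cocycles of $\bar A$, with $\partial[\sigma(v)]=v$. In the shuffle case, do this once for each cardinality of $S$. Define
$$\varphi:H(I)\to P,\qquad\varphi(v)=(0,\,-dt\otimes\sigma(v)).$$
Its values are cocycles, and their products vanish because $dt\cdot dt=0$. So $\varphi$ is a homomorphism.

If $a\in A$ lifts $\sigma(v)$, then $da\in I$ represents $v$. In $P$ we have
$$d\big(a,\ t\otimes\sigma(v)\big)=(da,0)-\varphi(v).$$
Thus $\varphi$ induces the same map on cohomology as $I\to P$, and is a quasi-isomorphism. ∎

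**Corollary 5** (Petersen's second main theorem). *Let $X$ be as in Theorem 1, and let $\mathcal L$ be the Godement resolution of $R$ on $X$. The commutative shuffle dg algebra $S\mapsto\Gamma_c(X,\mathcal L^{\otimes S})$ is quasi-isomorphic to $S\mapsto H_c(X)$ with zero product and differential.*

*If $R=\mathbf Q$ and $X$ is paracompact, the commutative dg algebra of compactly supported cochains is quasi-isomorphic to $H_c(X)$ with zero product and differential.*

*Proof.* The rational model is by construction the ideal of compactly supported elements in a commutative dg algebra computing $H(X)$, namely the Thom–Whitney model of [N]. The inclusion induces $H_c(X)\to H(X)$, so Proposition 4 applies.

For the shuffle statement, take $I(S)=\Gamma_c(X,\mathcal L^{\otimes S})$ and $A(S)=\Gamma(X,\mathcal L^{\otimes S})$. The augmentation $R\to\mathcal L$ is a homotopy equivalence on stalks [B, §II.2]. So the map
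$$\mathcal L\to\mathcal L^{\otimes S},\qquad \ell\mapsto\ell\otimes1\otimes\dots\otimes1,$$
is a quasi-isomorphism. All terms of both complexes are modules over the flabby sheaf of rings $\mathcal L^0$, and hence are c-soft [B, §II.9]. Therefore $\Gamma_c(X,\mathcal L)\to I(S)$ is a quasi-isomorphism. Its composite with $I(S)\to A(S)$ factors through $\Gamma_c(X,\mathcal L)\to\Gamma(X,\mathcal L)$, which is zero on cohomology. So Proposition 4 applies again. ∎

## 5. Complements

**An exact criterion for degeneration.** Assume only that $H_c(X)$ is projective, and fix $n$. The following are equivalent.

1. The map $H_c(F_k(X))\to H_c(X^k)$ is surjective for every $k\le n$.
2. For every $k\le n$ and every upward closed $U\subsetneq\Pi_k$, the spectral sequence of the filtration $B_{\le m}$ degenerates at $E_1$.

Indeed, Section 3 used $i$-acyclicity only to obtain condition 1. That condition therefore gives all of Theorem 1, including the injectivity of the maps $H(B_{\le m})\to H(B)$, which is equivalent to degeneration. Conversely, take $U=\Pi_k\setminus\{\hat0\}$. Degeneration makes $H(B)\to H(B/B_{\le k-1})=H_c(X^k)$ surjective, and this is the map in condition 1.

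**Naturality in $U$.** Section 3 also works with $U$ in place of $J$: for $x\in D$, the largest element needed in Lemma 3 is then $\tau(x)$. In this version, if $U\subset U'$, discarding the chains not contained in $U$ gives a chain map that models extension by zero $H_c(F(X,U'))\to H_c(F(X,U))$. It commutes with $\Phi$ when the same maps $s_T$ are used for both. So the whole functor $U\mapsto H_c(F(X,U))$ depends only on the graded module $H_c(X)$.

**Projectivity cannot be dropped from the formulas.** Let $X$ be the open Möbius band, whose one-point compactification is $\mathbf{RP}^2$. Then $H_c(X;\mathbf Z)$ is $\mathbf Z/2$ in degree $2$, while $H^2(X;\mathbf Z)=0$. So $X$ is $i$-acyclic over $\mathbf Z$.

The first formula of Theorem 1 would give $H_c^3(F_2(X);\mathbf Z)=(\mathbf Z/2)^2$ and $H^4_c(F_2(X);\mathbf Z)=\mathbf Z/2$, hence total dimension $6$ with coefficients in $\mathbf F_2$. But restriction to the diagonal $H_c(X^2;\mathbf F_2)\to H_c(X;\mathbf F_2)$ has rank one, because the degree-one class of $\mathbf{RP}^2$ has nonzero square. By (1), the true dimension is $4+2-2=4$.
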